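# Minimax Covariance Matrix Estimation in High Dimensional Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $p\times p$ covariance matrix from $n$ observations of a model with $K$ observable factors, under the relative Frobenius norm of Fan, Fan and Lv (2008). For Gaussian data we find the exact finite-sample minimax risk and an explicit estimator attaining it. This holds for all $n,p,K$ outside the window $K+1<p<K+1+4K^2/n$, where we obtain the risk up to an absolute constant. Under fourth moment conditions alone, the optimal squared rate is $1/n+K/\max(n,p)$, in place of the known bound $K^2/n+pK/n^2$. We also determine the optimal rate for the inverse under the Frobenius norm and improve the known rates for approximate factor models.

## 1. Introduction

**1.1. Background.** In the factor model
$$y=Bf+\varepsilon, \tag{1.1}$$
the $p$ returns $y$ and the $K$ factors $f$ are observed, and $\Sigma_0=\operatorname{cov}(\varepsilon)$ is diagonal. The target is $\Sigma=\operatorname{cov}(y)=B\Phi B'+\Sigma_0$, where $\Phi=\operatorname{cov}(f)$. Let $\|\cdot\|$ be the Frobenius norm and put
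$$\|A\|_\Sigma=p^{-1/2}\|\Sigma^{-1/2}A\Sigma^{-1/2}\|.$$
Fan, Fan and Lv (2008, Theorems 2 and 3) showed that the least-squares substitution estimator $\widehat\Sigma$ satisfies
$$\|\widehat\Sigma-\Sigma\|_\Sigma^2=O_P\Big(\frac{K^2}{n}+\frac{pK}{n^2}\Big),\qquad \|\widehat\Sigma^{-1}-\Sigma^{-1}\|^2=o_P\Big(\frac{p^2K^4\log n}{n}\Big). \tag{1.2}$$

Later work allowed $\Sigma_0$ to have $s$ nonzero entries in each row. For pervasive factors and exponential-type tails, Fan, Liao and Mincheva (2011, Theorem 3.2) obtained the squared $\|\cdot\|_\Sigma$-rate
$$\frac{pK^2(\log p)^2}{n^2}+\frac{s^2K^2\log p}{n}. \tag{1.3}$$
Fan, Wang and Zhong (2019, Theorem 3.1) obtained the same rate for fixed $K$ under fourth moments. All these bounds become trivial once $p$ reaches $n^2$, and we know of no matching lower bound.

Exact minimax results come from a different line of work. James and Stein (1961) and Selliah (1964) found the best estimators of an unstructured covariance matrix that are equivariant under triangular matrices. These are minimax by the Hunt–Stein theorem (Kiefer, 1957), and Tsukuma and Kubokawa (2015) constructed least favorable priors. Konno (2001) and Sun and Sun (2005) developed such estimators under conditional independence constraints, of the kind satisfied by the *joint* covariance matrix of $(f,y)$.

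Our weights and our averaging argument come from this theory. It does not apply directly to $\Sigma$, because the group of the joint model does not preserve the loss for the marginal of $y$. The new step is to show that the marginal problem is exactly as hard as a joint problem with $K$ fewer returns.

**1.2. Covariance matrix estimation.** Let $(f_t,y_t)$, $t=1,\dots,n$, be i.i.d. Put $X=(f_1,\dots,f_n)$ and $Y=(y_1,\dots,y_n)$. Let $H$ be the orthogonal projection onto the row space of $X$, and let $J=I_n-\mathbf 1\mathbf 1'/n$. The substitution estimator is
$$\widehat\Sigma=(n-1)^{-1}YHJHY'+n^{-1}\operatorname{diag}\{Y(I-H)Y'\}.$$
Our findings are as follows.

- The Gaussian minimax risk is given by a $K$-step scalar recursion. If $K=o(\min(n,p))$, it is asymptotic to $2/n+K(2n+p)/(n+p)^2$.
- Under the assumptions that give (1.2), the optimal squared rate is $1/n+K/\max(n,p)$. No upper bound on $p$ is needed.
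- For $K^2=O(n)$, the term $K^2/n$ in (1.2) improves to $K/n$ for $\widehat\Sigma$ itself. The term $pK/n^2$ is a real cost of substitution, but other estimators avoid it.
- The optimal squared rate for the inverse is $p/n+K\min(1,p/n)$.

**1.3. Outline of the paper.** Section 2 gives the assumptions and main results. Section 3 treats approximate factor models, and Section 4 discusses what remains open. The theorems are proved in Section 5, using lemmas collected in the Appendix.

## 2. Sampling properties

Throughout, $1\le K\le\min(n,p)$, and we write $m=n-K$ and $q=p-K$. Infima over $\check\Sigma$ or $\check\Omega$ range over all estimators based on $(X,Y)$.

**2.1. Some basic assumptions.** The rates are proved for the class $\mathcal P(M)$ of distributions satisfying the following two conditions.

(A) $\mathbb E(\varepsilon\mid f)=0$, and $\operatorname{cov}(\varepsilon\mid f)=\Sigma_0$ is diagonal.

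(B) Every coordinate of $f$ and of $\varepsilon$ has fourth moment at most $M$. Also $\Phi\ge I/M$ and $\Sigma_0\ge I/M$.

Both follow from conditions (A)–(C) of Fan, Fan and Lv (2008). We place no condition on $B$, so the factors may be weak or strong. The letter $C$ denotes constants that depend only on $M$.

The exact results concern the Gaussian model.

(G) $f\sim N(0,\Phi)$ and $\varepsilon\sim N(0,\Sigma_0)$ are independent. The loadings $B$, the matrix $\Phi>0$ and the diagonal matrix $\Sigma_0>0$ are otherwise arbitrary.

**2.2. Exact minimax risk.** Define
$$\mathcal R=\inf_{\check\Sigma}\ \sup_{\rm (G)}\ \mathbb E\|\check\Sigma-\Sigma\|_\Sigma^2 .$$
Put $\nu_j=n-j+1$, $\tau_j=p-j$ and $a_j=\nu_j+\tau_j$. Starting from $\rho_K=2q/(m+2)$, compute for $j=K,\dots,1$
$$\omega_j=\frac{\nu_j+\rho_j}{a_j(a_j+2)-\tau_j+\rho_j},\qquad \rho_{j-1}=1+\rho_j-(\nu_j+\rho_j)\omega_j. \tag{2.1}$$
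Then set
$$w_j^*=\omega_j\prod_{k<j}(1-\omega_k)\quad(1\le j\le K),\qquad w_0^*=\frac1{m+2}\prod_{k\le K}(1-\omega_k).$$
Let $u_1,\dots,u_K\in\mathbb R^n$ be the Gram–Schmidt orthonormalization of the rows of $X$. For weights $w=(w_0,\dots,w_K)$, define
$$\widehat\Sigma_w=\sum_{j=1}^K w_j(Yu_j)(Yu_j)'+w_0\operatorname{diag}\{Y(I-H)Y'\}. \tag{2.2}$$
Taking every weight equal to $1/n$ gives $\overline\Sigma$, the substitution estimator for factors with known mean zero.

**Theorem 1** (Exact minimax risk). *If $n>K$ and $p\ge K+1+4K^2/n$, then*
$$\mathcal R=\sup_{\rm (G)}\mathbb E\|\widehat\Sigma_{w^*}-\Sigma\|_\Sigma^2=\rho_0/p .$$
*For all $n,p,K$,*
$$\rho_0\le p\mathcal R\le\rho_0+\frac{mq(q-1)}{(m+2)(m+q+1)}. \tag{2.3}$$
*In particular, $\mathcal R=\rho_0/p$ also when $p\le K+1$ or $n=K$.*

Thus $\mathcal R$ is known for every $n$ when $p>5K$, and for every $p$ when $n\ge4K^2$. The latter range eventually contains every sequence along which the first bound in (1.2) tends to zero. If the mean of $f$ is unknown, orthonormal contrasts give $n-1$ centered observations. The minimax risk then lies between the values of $\mathcal R$ for $n$ and $n-1$.

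**Theorem 2** (Order and asymptotic constant). *For all $n,p,K$, with absolute implied constants,*
$$\mathcal R\asymp\frac1{n-K+1}+\frac K{n+p},\qquad 1\le\frac{p\mathcal R}{\rho_0}\le1+18\min\Big(\frac qp,\frac{8K}n\Big).$$
*If $K=o(\min(n,p))$, then*
$$\mathcal R\sim\frac2n+\frac{K(2n+p)}{(n+p)^2},\qquad \sup_{\rm (G)}\mathbb E\|\overline\Sigma-\Sigma\|_\Sigma^2\sim\frac{2(K+1)}n+\frac{pK}{n^2}.$$

Substitution is therefore asymptotically minimax when $p=o(n)$, loses a constant factor when $p\asymp n$, and loses in rate when $p/n\to\infty$. For $n=756$, $p=1000$ and $K=3$, the largest design simulated by Fan, Fan and Lv (2008), the two expressions are about $0.0051$ and $0.0158$.

**2.3. Rates of convergence.** To handle heavy tails we trim observations of high leverage, a familiar device in robust regression. Let $N=\lfloor n/2\rfloor$. Form $Y_d$ and $H_d$ from the $N$ differenced observations $(f_{2t}-f_{2t-1},\,y_{2t}-y_{2t-1})/\sqrt2$. Let $Z$ be diagonal with $Z_{tt}=1\{(H_d)_{tt}\le\sqrt{K/p}\}$, and put
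$$\widetilde\Lambda=1\{p\le n\}\,N^{-1}Y_dZH_dZY_d',\qquad S_0=\frac{Y(I-H)Y'}{n-\operatorname{tr}H}.$$
Let $\widetilde\Sigma_0$ be $\operatorname{diag}(S_0)$ with its diagonal entries below $1/M$ raised to $1/M$. Our estimator is $\widetilde\Sigma=\widetilde\Lambda+\widetilde\Sigma_0$.

**Theorem 3** (Rates under the norm $\|\cdot\|_\Sigma$). *Let $K\le n/2$. Uniformly over $\mathcal P(M)$,*
$$\mathbb E\|\widetilde\Sigma-\Sigma\|_\Sigma^2\le C\Big(\frac1n+\frac K{\max(n,p)}\Big), \tag{2.4}$$
$$\mathbb E\|\widehat\Sigma-\Sigma\|_\Sigma\le C\Big\{\sqrt{\frac Kn}+\Big(1+\frac K{\sqrt n}\Big)\frac{\sqrt{pK}}n\Big\}. \tag{2.5}$$
*For $M\ge12$, no estimator improves the order of (2.4), even among Gaussian distributions in $\mathcal P(M)$ with $I\le\Sigma\le3I$.*

Suppose $K\asymp n^{\alpha_1}$ and $p\asymp n^\alpha$. The squared error in (1.2) is $n^{-\beta}$ with $\beta=\min(1-2\alpha_1,\,2-\alpha-\alpha_1)$. The optimal exponent is $\min\{1,\max(1,\alpha)-\alpha_1\}$.

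**Theorem 4** (Rates for the inverse). *Let $K\le n/2$. Uniformly over $\mathcal P(M)$,*
$$\mathbb E\|\widetilde\Sigma^{-1}-\Sigma^{-1}\|^2\le C\Big\{\frac pn+K\min\Big(1,\frac pn\Big)\Big\}.$$
*This order is optimal over the Gaussian subclass of Theorem 3. If $K^2=O(n)$, the same order holds in probability for $\widehat\Sigma^{-1}$, provided residual variances below $1/M$ are raised to $1/M$.*

For $p\le n$, this replaces $p^2K^4\log n/n$ in (1.2) by $pK/n$.

## 3. Impact on approximate factor models

The analysis of $\widetilde\Lambda$ does not use the diagonal form of $\Sigma_0$. It can therefore be combined with any estimator of the error covariance, such as the thresholding estimator of Bickel and Levina (2008).

**Theorem 5** (Correlated errors). *Assume (A) and (B), except that $\Sigma_0$ need not be diagonal, and let $K\le n/2$.*

*(i) For every estimator $\check\Sigma_0$,*
$$\|\widetilde\Lambda+\check\Sigma_0-\Sigma\|_\Sigma\le O_P\big(\sqrt{K/\max(n,p)}\big)+Mp^{-1/2}\|\check\Sigma_0-\Sigma_0\|.$$

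*(ii) Suppose also that $\varepsilon$ is independent of $f$, that $\mathbb E\exp(\varepsilon_i^2/M)\le2$ for all $i$, and that each row of $\Sigma_0$ has at most $s$ nonzero entries. Let $p\to\infty$ with $\log p\le n$. Let $\check\Sigma_0$ keep the entries of $S_0$ that exceed $\lambda=C_0\sqrt{\log p/n}$ in absolute value, with $C_0=C_0(M)$ large. Then*
$$\|\widetilde\Lambda+\check\Sigma_0-\Sigma\|_\Sigma^2=O_P\Big(\frac K{\max(n,p)}+\frac{s\log p}n\Big).$$

Part (ii) improves (1.3) in $p$, $K$ and $s$, and needs no pervasiveness. Fan, Liao and Mincheva (2011) do allow serial dependence and heavier tails, which part (ii) does not. Applying part (i) to the robust estimator of $\Sigma_0$ in Fan, Wang and Zhong (2019) removes their term $p(\log p)^2/n^2$, whenever their conditions and ours both hold.

## 4. Concluding remarks

We have not found $\mathcal R$ exactly when $n>K$ and $K+1<p<K+1+4K^2/n$. By Theorem 2, the ratio $p\mathcal R/\rho_0$ is bounded there, and it tends to one if $q/p\to0$ or $K/n\to0$. Whether it always equals one remains open.

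The results for $p\gg n$ also reveal a feature of the loss. The norm $\|\cdot\|_\Sigma$ charges at most $K/p$ in squared error for omitting the factor component, and much more for a noisy estimate of it. This is why $\widetilde\Sigma$ omits that component when $p>n$. One should not conclude that the factors can be ignored under other criteria. Donoho, Gavish and Johnstone (2018) show how strongly optimal shrinkage depends on the loss in spiked models.

## 5. Proofs of theorems

**Proof of Theorem 1.** For real weights $w$, let $U_j=1-w_1-\dots-w_j$, with $U_0=1$. For $\pi\in[0,1]^K$, let $b_j=p-\pi_1-\dots-\pi_j$ and
$$\begin{aligned}F_w(\pi)={}&\sum_{j=1}^K\Big[\pi_j(U_{j-1}-\nu_jw_j)^2+w_j^2\{2\nu_j\pi_j(1+b_j)+b_j^2+b_j\}\Big]\\&+b_K\big[(U_K-mw_0)^2+2mw_0^2\big].\end{aligned} \tag{5.1}$$

(1) *Representation of the loss.* Write $\Phi=PP'$, with $P$ lower triangular with positive diagonal. Let $X_0=P^{-1}X$ and $E=\Sigma_0^{-1/2}(Y-BX)$. These have independent standard normal entries, and $X_0$ has the same Gram–Schmidt vectors as $X$.

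Let $\iota_k$ denote the coordinate vectors of $\mathbb R^{K+p}$. By Bartlett's decomposition (Muirhead, 1982, Theorem 3.2.14),
$$v_j:=\binom{X_0}{E}u_j=\chi_j\iota_j+g_j.$$
Here $\chi_j^2$ is chi-squared with $\nu_j$ degrees of freedom, and $g_j$ is standard normal on the coordinates after $j$ and zero elsewhere. The diagonal entries $\xi_i$ of $E(I-H)E'$ are $\chi^2_m$. All the $\chi_j$, $g_j$ and $\xi_i$ are independent. Put
$$Q_w=\sum_{j=1}^Kw_jv_jv_j'+w_0\sum_{i=1}^p\xi_i\,\iota_{K+i}\iota_{K+i}'.$$
With $A=(BP,\ \Sigma_0^{1/2})$, we have $\Sigma=AA'$ and $\widehat\Sigma_w=AQ_wA'$. The matrix $\Pi=A'\Sigma^{-1}A$ is an orthogonal projection of rank $p$. So Lemma 1 gives
$$p\,\mathbb E\|\widehat\Sigma_w-\Sigma\|_\Sigma^2=\mathbb E\|\Pi(Q_w-I)\Pi\|^2\le F_w(\Pi_{11},\dots,\Pi_{KK}). \tag{5.2}$$

(2) *The weights $w^*$ minimize $F_w(\mathbf 1)$, and the minimum is $\rho_0$.* At $\pi=\mathbf 1$ we have $b_j=\tau_j$. The last term of (5.1) is minimized by $w_0=U_K/(m+2)$, with value $\rho_KU_K^2$.

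Suppose the terms after the $j$th have minimum $\rho_jU_j^2$. Adding the $j$th term gives
$$(1+\rho_j)U_{j-1}^2-2(\nu_j+\rho_j)U_{j-1}w_j+\{a_j(a_j+2)-\tau_j+\rho_j\}w_j^2.$$
This is minimized at $w_j=\omega_jU_{j-1}$, with value $\rho_{j-1}U_{j-1}^2$. Backward induction proves the claim.

It also gives $0\le\rho_{j-1}\le1+\rho_j$. Since $\rho_K\le q$, the numbers $h_j=\tau_j-\rho_j$ lie in $[0,\tau_j]$, and
$$0<\omega_j=\frac{a_j-h_j}{a_j(a_j+2)-h_j}\le\frac1{a_j+2}. \tag{5.3}$$

(3) *Upper bounds.* If $n>K$ and $p\ge K+1+4K^2/n$, Lemma 2 and (5.2) show that $\widehat\Sigma_{w^*}$ has risk at most $\rho_0/p$.

For (2.3), modify (2.2) in two ways: use the first $K$ rows of $Y$ in place of $X$, and omit the operation "diag". This estimator is equivariant under lower triangular transformations of $y$, so its risk can be computed at $\Sigma=I$.

There it is distributed as a principal submatrix of $Q_w$, on the first $K$ coordinates and $q$ others, plus $w_0$ times the off-diagonal part of a $q\times q$ Wishart matrix. The $q(q-1)$ added entries have mean zero and variance $m$, and are uncorrelated with the rest. By Lemma 1, $p$ times the risk is $F_w(\mathbf 1)+w_0^2mq(q-1)$.

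Take $w_j=w_j^*$ for $j\ge1$ and $w_0=U_K/(m+q+1)$. The last expression becomes
$$\rho_0+qU_K^2\Big(\frac{q+1}{m+q+1}-\frac2{m+2}\Big).$$
Since $0<U_K\le1$, this gives the upper bound in (2.3).

(4) *Lower bound.* First let $m\ge1$. Let $\mathcal G$ be the group of $p\times p$ lower triangular matrices with positive diagonal whose last $q\times q$ block is diagonal. The covariance matrices of $z=(f',y_{K+1},\dots,y_p)'$ allowed by (G) are exactly $\Gamma=LL'$ with $L\in\mathcal G$. In this step, subscripts on $y$ denote coordinates.

Consider the submodel in which $(y_1,\dots,y_K)'=f+\eta\epsilon$, where $\epsilon$ is an independent standard normal vector and $\eta>0$ is known. In this submodel,
$$\Sigma=\Gamma+\eta^2\operatorname{diag}(I_K,0).$$

Define $\widehat L\in\mathcal G$ as follows. Its first $K$ columns are $(z_1,\dots,z_n)u_j$. Its remaining diagonal entries are $\{Y(I-H)Y'\}_{ii}^{1/2}$, $i>K$. The likelihood depends on the data through $XX'$ and, for $i>K$, through $(YX')_{i\cdot}$ and $(YY')_{ii}$. These are functions of $\widehat L$, so $\widehat L$ is sufficient.

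As in part (1), $\widehat L=LT$. The first $K$ columns of $T$ are distributed as the $v_j$ with only $q$ error coordinates retained, and its other diagonal entries are the $\xi_i^{1/2}$. The law of $T$ does not involve $L$.

The loss is convex, so it suffices to consider estimators $\widehat L\,\psi(\widehat L)\widehat L'$. Fix a compact set $\mathcal F\subset\mathcal G$ and $\delta>0$. For small $\eta$, we have $\Gamma\le\Sigma\le(1+\delta)\Gamma$ on $\mathcal F$, and hence
$$\|\check\Sigma-\Gamma\|_\Gamma\le(1+\delta)\|\check\Sigma-\Sigma\|_\Sigma+\delta .$$
Letting $\delta\to0$ gives
$$p\mathcal R\ge\inf_{\psi(\cdot)}\ \sup_{L\in\mathcal F}\ \mathbb E\|T\psi(LT)T'-I\|^2 .$$
Since $\mathcal F$ is arbitrary, Lemma 3 yields $p\mathcal R\ge\min_\Psi\mathbb E\|T\Psi T'-I\|^2$, the minimum being over constant matrices.

This strictly convex quadratic has a unique minimizer. The law of $T$ is invariant under conjugation by diagonal sign matrices and by permutations of the last $q$ coordinates. So the minimizer has the form $\operatorname{diag}(w_1,\dots,w_K,w_0,\dots,w_0)$. By Lemma 1, the value at such a matrix is $F_w(\mathbf 1)$, which is at least $\rho_0$ by part (2).

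If $m=0$, reveal additional independent variables $(\Sigma_0)_{ii}\xi_i$ for $i>K$, with $\xi_i\sim\chi^2_\gamma$ and $\gamma>0$. This can only lower the minimax risk. The same argument applies with $\gamma$ in place of $m$ in the last term of (5.1), and so with $\rho_K=2q/(\gamma+2)$. Now let $\gamma\to0$. $\square$

**Proof of Theorem 2.** From (2.1),
$$\rho_{j-1}-\rho_j=\frac{(h_j+1)(2a_j-h_j)}{a_j(a_j+2)-h_j}\in\Big[\frac{h_j+1}{a_j+1},\ \frac{2(h_j+1)}{a_j+2}\Big]. \tag{5.4}$$
Each increment is at most $2p/(n+p)$. For $p\le n$ this follows from $h_j+1\le p-j+1$, and for $p>n$ it holds because the increment is at most one. Each increment is also at least $(p-j+1-\rho_0)/(n+p)$. Summing, and using $K\le(n+p)/2$, gives
$$\frac13\Big(\frac{2q}{m+2}+\frac{Kp}{n+p}\Big)\le\rho_0\le\frac{2q}{m+2}+\frac{2Kp}{n+p}. \tag{5.5}$$
If $q<p/2$, then $n+p\le3K(m+1)$. Hence in all cases $\rho_0/p\asymp(m+1)^{-1}+K/(n+p)$.

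Outside the window of Section 4, $p\mathcal R=\rho_0$. Inside it, $2\le q\le4K$ and $q<8K^2/n$. Since $n+p=m+q+2K$, the bounds (2.3) and (5.5) give
$$\frac{p\mathcal R}{\rho_0}-1\le\frac{q^2}{m+q}\cdot\frac{3(n+p)}{Kp}\le\frac{3q^2}{Kp}\Big(1+\frac{2K}q\Big)\le\frac{18q}p,$$
and $q/p\le8K/n$. This proves the first two assertions.

Now let $K=o(\min(n,p))$. Then $\rho_0=o(p)$, so $h_j\sim p$ and $a_j\sim n+p$ uniformly in $j$. Summing (5.4) gives the formula for $\mathcal R$.

For $\overline\Sigma$, the terms $U_{j-1}-\nu_jw_j$ and $U_K-mw_0$ vanish. Therefore
$$F_w(\pi)\le n^{-2}\big[K\{2n(p+1)+p^2+p\}+2np\big],$$
and $F_w(\mathbf 1)$ is asymptotic to this bound. Take $\Phi=I$, $\Sigma_0=I$ and $B=(tI_K,0)'$, and let $t\to\infty$. Then $\Pi$ tends to a diagonal projection with $\pi=\mathbf 1$, so the left side of (5.2) tends to $F_w(\mathbf 1)$. $\square$

**Proof of Theorem 3.** Put $x_t=\Phi^{-1/2}f_t$ and $e_t=\Sigma_0^{-1/2}\varepsilon_t$, and collect these as the columns of $X_0$ and $E$. By (B), $\mathbb E\|x_t\|^4\le CK^2$ and $\mathbb E\|e_t\|^4\le Cp^2$.

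The matrices $\Sigma^{-1/2}B\Phi^{1/2}$ and $\Sigma^{-1/2}\Sigma_0^{1/2}$ have operator norm at most one. Let $W$ be a function of the factors with $0\le W\le I$ and rank at most $K$. For $c>0$,
$$\sqrt p\,\|cYWY'-B\Phi B'\|_\Sigma\le\|cX_0WX_0'-I\|+2c\|X_0WE'\|+c\|EWE'\|. \tag{5.6}$$
Moreover,
$$EWE'=\sum_{t\ne l}W_{tl}e_te_l'+(\operatorname{tr}W)I+D_W,\qquad D_W=\sum_tW_{tt}(e_te_t'-I). \tag{5.7}$$
By Lemma 6 and $K\le p$, the first two terms of (5.7) have mean square norm at most $2p^2K$.

(1) *The diagonal part.* Apply Lemma 6 to each row of $E$, with the matrix $I-H$. Since $n-\operatorname{tr}H\ge n/2$,
$$\mathbb E\{(S_0)_{ii}/(\Sigma_0)_{ii}-1\}^2\le C/n. \tag{5.8}$$
Raising an entry to $1/M$ does not increase its error. Thus $\mathbb E\|\widetilde\Sigma_0-\Sigma_0\|_\Sigma^2\le C/n$. Using the divisor $n$, as $\widehat\Sigma$ does, adds at most $CK^2/n^2$.

(2) *The trimmed estimator.* We show that
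$$\mathbb E\|\widetilde\Lambda-B\Phi B'\|_\Sigma^2\le CK/\max(n,p). \tag{5.9}$$
For $p>n$ this follows from $\|B\Phi B'\|_\Sigma^2\le K/p$.

Let $p\le n$. The differenced data satisfy the conditional moment assumptions with the same $B$, $\Phi$ and $\Sigma_0$. Their factors are centered, and their fourth moments are at most $4M$. We apply (5.6) to them, dropping the subscript $d$, with $c=1/N$, $W=ZHZ$ and $\theta=\sqrt{K/p}$.

Since $W_{tt}\le\theta$, Lemma 6 gives
$$\mathbb E\|D_W\|^2\le CN\theta^2p^2=CNpK,\qquad\mathbb E\|X_0WE'\|^2\le NpK.$$
So the last two terms of (5.6) have mean square at most $CpK/n$.

For the first term, put $S=X_0X_0'/N$ and $A=X_0(I-W)X_0'/N$, so that $0\le A\le S$. We have
$$I-W=(I-Z)+Z(I-H)Z,\qquad X_0Z(I-H)=-X_0(I-Z)(I-H).$$
It follows that
$$\operatorname{tr}A\le\frac2N\|X_0(I-Z)\|^2\le\frac2{N\theta}\sum_tH_{tt}\|x_t\|^2 .$$
By the Cauchy–Schwarz inequality and Lemma 5, $\mathbb E\operatorname{tr}A\le CK^2/(N\theta)\le CpK/n$. Lemmas 4(i) and 5 then give $\mathbb E\|S-A-I\|^2\le CpK/n$. This proves (5.9), and with part (1) it proves (2.4).

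(3) *The substitution estimator.* Take $c=1/(n-1)$ and $W=HJH\le H$. With $\bar x_t=x_t-\mathbb Ex_t$,
$$cX_0WX_0'-I=\frac1n\sum_t(\bar x_t\bar x_t'-I)-\frac1{n(n-1)}\sum_{t\ne l}\bar x_t\bar x_l',$$
which has mean square norm at most $CK^2/n$. Also $\mathbb E\|X_0WE'\|^2\le p\,\mathbb E\|X_0J\|^2=p(n-1)K$.

The matrix $H$ is unchanged if the factors are standardized by $\mathbb Eff'\ge I/M$. So Lemma 5 gives $\mathbb E\sum_tH_{tt}^2\le CK^2/n$.

Split $D_W$ according to whether $H_{tt}\le\theta:=\sqrt{K/n}$. The terms with $H_{tt}\le\theta$ have a sum of mean square norm at most $Cp^2K$, by Lemma 6. Conditioning on $X$ shows that the other terms have a sum of expected norm at most
$$2p\,\theta^{-1}\,\mathbb E\sum_tH_{tt}^2\le Cp\sqrt K\cdot K/\sqrt n .$$
Together with (5.6), (5.7) and part (1), this proves (2.5).

(4) *Lower bound.* We use Assouad's method. Take Gaussian data with $\Phi=I$. Let $\delta=c_0/\sqrt n$, where $c_0\le1/2$ is a small absolute constant, and consider two families indexed by independent uniform signs.

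In the first, $B=0$ and $(\Sigma_0)_{ii}=3/2\pm\delta$.

In the second, which is needed only for $p\ge2$, take $\Sigma_0=I$. Put $k=\min(K,\lfloor p/2\rfloor)$ and $r=\min(p-k,n)$. The matrix $B$ has $I_k$ in its upper left corner, an $r\times k$ block $\Theta$ with entries $\pm\delta$ directly below, and zeros elsewhere. Then $\Theta$ is also a block of $\Sigma$.

In either family, changing one sign gives Kullback–Leibler divergence at most $2c_0^2$, and hence total variation distance at most $1/2$. Each entry of $\Sigma$ that is specified by one sign therefore has Bayes squared error at least $\delta^2/2$. The first family gives the lower bound $p\delta^2/2$ for the squared Frobenius risk.

In the second family, $\mathbb E\|\Theta\|_{\rm op}\le C_1\delta(\sqrt r+\sqrt k)\le2C_1c_0$ for an absolute constant $C_1$ (Vershynin, 2018, Theorem 4.4.5). Choose $c_0$ so that $\mathbb P(\|\Theta\|_{\rm op}>1)\le1/16$.

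Clipping an estimator of $\Theta$ to $[-\delta,\delta]$ entrywise reduces its loss and bounds that loss by $4rk\delta^2$. So the event $\|\Theta\|_{\rm op}\le1$ contributes at least $rk\delta^2/4$ to the Bayes risk. On this event $I\le\Sigma\le3I$.

Since $k\ge K/3$ and $r\ge\min(n,p)/2$, the supremum over the stated subclass satisfies
$$\inf_{\check\Sigma}\sup\mathbb E\|\check\Sigma-\Sigma\|^2\ge c_1\{p/n+K\min(1,p/n)\} \tag{5.10}$$
for an absolute constant $c_1>0$. On that subclass, $p\|\cdot\|_\Sigma^2\ge\|\cdot\|^2/9$, which completes the proof. $\square$

**Proof of Theorem 4.** Both $\widetilde\Sigma$ and $\Sigma$ are at least $I/M$. Lemma 4(ii) gives $\|\widetilde\Sigma^{-1}-\Sigma^{-1}\|^2\le M^2p\|\widetilde\Sigma-\Sigma\|_\Sigma^2$, and (2.4) applies. For $p\le n$, the same argument with the proof of (2.5) covers the modified $\widehat\Sigma$.

For $p>n$, let $D\ge I/M$ be the residual variance matrix in the modified $\widehat\Sigma$. The matrices $D^{-1}-\widehat\Sigma^{-1}$ and $\Sigma_0^{-1}-\Sigma^{-1}$ have rank at most $K$ and lie between $0$ and $MI$. Hence
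$$\|\widehat\Sigma^{-1}-\Sigma^{-1}\|\le2M\sqrt K+\|D^{-1}-\Sigma_0^{-1}\|.$$
The last term is $O_P(\sqrt{p/n})$ by (5.8), Lemma 4(ii) and $K^2=O(n)$.

For the lower bound, project an estimator $\check\Omega$ of $\Sigma^{-1}$ onto the convex set $\{I/3\le\Omega\le I\}$. This does not increase its Frobenius error. After projection, $\|\check\Omega^{-1}-\Sigma\|\le9\|\check\Omega-\Sigma^{-1}\|$, and (5.10) applies. $\square$

**Proof of Theorem 5.** The proof of (5.9) did not use that $\Sigma_0$ is diagonal. Since $\Sigma\ge I/M$, part (i) follows.

For (ii) we use the Hanson–Wright inequality (Rudelson and Vershynin, 2013). If $\zeta$ has independent centered sub-Gaussian coordinates, then
$$\mathbb P(|\zeta'A\zeta-\mathbb E\zeta'A\zeta|>x)\le2\exp\{-c\min(x^2/\|A\|^2,\ x/\|A\|_{\rm op})\},$$
where $c$ depends only on the sub-Gaussian norm. Apply it conditionally on $X$, with $A=I-H$, to the sums and differences of two rows of the error matrix. Polarization and a union bound give $\max_{i,l}|(S_0-\Sigma_0)_{il}|\le\lambda$ with probability tending to one.

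On this event, the zero entries of $\Sigma_0$ are estimated by zero, and the other entries have error at most $2\lambda$. Thus $\|\check\Sigma_0-\Sigma_0\|^2\le4ps\lambda^2$. $\square$

## Appendix

**Lemma 1.** *Let $\Pi$ be an orthogonal projection of rank $p$ on $\mathbb R^{K+p}$, and let $\pi_j=\Pi_{jj}$ for $j\le K$. Then $\mathbb E\|\Pi(Q_w-I)\Pi\|^2\le F_w(\pi)$, with equality if $\Pi$ is diagonal.*

*Proof.* The matrix $\Delta=\mathbb EQ_w-I$ is diagonal. Its entries are $\nu_jw_j-U_{j-1}$ for $j\le K$, and $mw_0-U_K$ thereafter. Hence
$$\|\Pi\Delta\Pi\|^2\le\|\Pi\Delta\|^2=\sum_{j\le K}\pi_j(U_{j-1}-\nu_jw_j)^2+b_K(U_K-mw_0)^2 .$$
The summands of $Q_w$ are independent, so their variances add. The $\xi_i$ contribute $2mw_0^2\sum_{k>K}\Pi_{kk}^2\le2mw_0^2b_K$.

Let $\Pi^{(j)}$ be the principal submatrix of $\Pi$ on the coordinates after $j$. It has trace $b_j$ and eigenvalues in $[0,1]$. The three terms in
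$$v_jv_j'-\mathbb Ev_jv_j'=(\chi_j^2-\nu_j)\iota_j\iota_j'+\chi_j(\iota_jg_j'+g_j\iota_j')+(g_jg_j'-\mathbb Eg_jg_j')$$
are uncorrelated. After multiplication by $\Pi$ on both sides, their mean square norms are
$$2\nu_j\Pi_{jj}^2,\qquad2\nu_j\Big(\pi_jb_j+\sum_{k>j}\Pi_{jk}^2\Big),\qquad b_j^2+\|\Pi^{(j)}\|^2 .$$
Now use $\sum_{k\ge j}\Pi_{jk}^2\le\pi_j$ and $\|\Pi^{(j)}\|^2\le b_j$. Every inequality above is an equality when $\Pi$ is diagonal. $\square$

**Lemma 2.** *If $m\ge1$ and $q-1\ge4K^2/n$, then $F_{w^*}(\pi)\le F_{w^*}(\mathbf 1)$ for all $\pi\in[0,1]^K$.*

*Proof.* Write $w=w^*$, $\delta_j=1-\pi_j$ and $d_k=\delta_1+\dots+\delta_k$, so that $b_k=\tau_k+d_k$. We have
$$\pi_k(1+b_k)\le(1+\tau_k)(1-\delta_k)+d_k,\qquad d_k^2\le\sum_{j\le k}\delta_j\{1+2(k-j)\}.$$
Substituting into (5.1) gives $F_w(\pi)-F_w(\mathbf 1)\le\sum_j\delta_j(\beta_j-\alpha_j)$, where
$$\alpha_j=(U_{j-1}-\nu_jw_j)^2+2\nu_j(1+\tau_j)w_j^2,$$
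$$\beta_j=2\sum_{k=j}^Kw_k^2(a_k+1+k-j)+\frac{2U_K^2}{m+2}.$$
It suffices to prove $\alpha_j\ge\beta_j$ for each $j$. Put $U=U_{j-1}$, $\ell=K-j+1$, $r=q-1$ and $a=a_K=m+r+2$.

Minimizing $\alpha_j$ over the value of $w_j$ shows that
$$\frac{\alpha_j}{U^2}\ge1-\frac{\nu_j}{\nu_j+2(1+\tau_j)}=1-\frac{m+\ell}{a+r+3\ell}. \tag{A.1}$$
By (5.3), $w_k\le U_{k-1}/(a_k+2)$. Therefore $w_k\le U/a$ for $k\ge j$, and
$$2(a_k+1)w_k^2\le U_{k-1}^2-U_k^2,\qquad\frac{U_k^2}{U_{k-1}^2}\ge\frac{a_k}{a_k+2}.$$
Because $a_k+2=a_{k-1}$, the last inequality telescopes to $U_K^2/U^2\ge a/(a+2\ell)$. Hence
$$\frac{\beta_j}{U^2}\le1-\frac m{m+2}\cdot\frac a{a+2\ell}+\frac{\ell(\ell-1)}{a^2}. \tag{A.2}$$
Compare (A.1) with (A.2), and multiply by $(a+2\ell)(a+r+3\ell)$. It remains to show that
$$2mr-\ell(2+r+2\ell)+\frac{m\,r(2r+3\ell)}{m+2}\ \ge\ \ell(\ell-1)\Big(1+\frac{2\ell}a\Big)\Big(1+\frac{r+3\ell}a\Big). \tag{A.3}$$

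The function $t\mapsto t^2/(m+t)$ is increasing, so the hypothesis gives $r(m+\ell)\ge4\ell^2$. By the arithmetic–geometric mean inequality, $r+m+\ell\ge4\ell$, and so $a\ge3\ell$.

Put $x=r/\ell$. Using $m/(m+2)\ge1/3$ and $mr\ge4\ell^2-r\ell$, the left side of (A.3) is at least
$$\big(6-2x+\tfrac23x^2\big)\ell^2-2\ell .$$
The right side is at most
$$\ell(\ell-1)\cdot\tfrac53\big(2+\tfrac x3\big)\le\big(\tfrac{10}3+\tfrac59x\big)\ell^2-2\ell .$$
The difference of these two bounds is $\ell^2(6x^2-23x+24)/9$. It is positive because $23^2<4\cdot6\cdot24$. $\square$

**Lemma 3** (Hunt–Stein averaging). *Let $T$ be a random element of $\mathcal G$ with $\mathbb E\|T\|^4<\infty$, and put $\mathcal L(T,\Psi)=\|T\Psi T'-I\|^2$. There are compact sets $\mathcal F_k\subset\mathcal G$ such that*
$$\liminf_{k\to\infty}\ \inf_{\psi(\cdot)}\ \sup_{L\in\mathcal F_k}\mathbb E\,\mathcal L(T,\psi(LT))\ge\min_\Psi\mathbb E\,\mathcal L(T,\Psi).$$

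*Proof.* Write $L=Ve^\zeta$, where $V\in\mathcal G$ has unit diagonal and $\zeta$ is diagonal. Right multiplication by $V_*e^{\zeta_*}$ acts as
$$(V,\zeta)\mapsto(Ve^\zeta V_*e^{-\zeta},\ \zeta+\zeta_*).$$
This map has a triangular Jacobian with unit diagonal. So it preserves Lebesgue measure $\mu$ on the free entries of $(V,\zeta)$. Define
$$\mathcal F_k=\{|V_{il}|\le1\text{ for }i>l,\quad|\zeta_i+3ik|\le k\text{ for all }i\}.$$

Fix a compact set $\mathcal C\subset\mathcal G$, and let $\mathcal F_k^\circ$ be the set of $g$ such that $gT^{-1}\in\mathcal F_k$ for every $T\in\mathcal C$. On $\mathcal F_k$ we have $\zeta_i-\zeta_l\le-k$ for $i>l$. Thus the off-diagonal entries of $e^\zeta V_*e^{-\zeta}$ are $O(e^{-k})$, uniformly over bounded $V_*$.

It follows that $\mathcal F_k^\circ$ contains the box $\{|V_{il}|\le1-ce^{-k},\ |\zeta_i+3ik|\le k-c\}$ for some $c=c(\mathcal C)$. Hence $\liminf\mu(\mathcal F_k^\circ)/\mu(\mathcal F_k)\ge1$.

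By Fubini's theorem and the substitution $g=LT$,
$$\begin{aligned}\int_{\mathcal F_k}\mathbb E\,\mathcal L(T,\psi(LT))\,d\mu(L)&=\int\mathbb E\big[1\{gT^{-1}\in\mathcal F_k\}\mathcal L(T,\psi(g))\big]\,d\mu(g)\\&\ge\mu(\mathcal F_k^\circ)\inf_\Psi\mathbb E\big[1\{T\in\mathcal C\}\mathcal L(T,\Psi)\big].\end{aligned}$$
Divide by $\mu(\mathcal F_k)$, let $k\to\infty$, and then let $\mathcal C$ increase to $\mathcal G$. The truncated quadratics in $\Psi$ converge coefficientwise to a strictly convex quadratic, so their minima converge. $\square$

**Lemma 4** (Basic facts). *(i) If $0\le A\le S$, then $\|A\|^2\le2\operatorname{tr}A+\|S-I\|^2$.*

*(ii) If $A_1,A_2\ge I/M$, then $\|A_1^{-1}-A_2^{-1}\|\le M\|A_2^{-1/2}A_1A_2^{-1/2}-I\|$.*

*Proof.* For (i), note that
$$\|A\|^2\le\operatorname{tr}(AS)\le\operatorname{tr}A+\tfrac12\|A\|^2+\tfrac12\|S-I\|^2.$$

For (ii), let $(\lambda_i,o_i)$ be orthonormal eigenpairs of $A_2^{-1/2}A_1A_2^{-1/2}$. Put $x_i=A_2^{-1/2}o_i$ and $z_i=\lambda_i^{-1/2}x_i$. Then $\sum x_ix_i'=A_2^{-1}\le MI$ and $\sum z_iz_i'=A_1^{-1}\le MI$. Also
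$$A_1^{-1}-A_2^{-1}=\sum_{\lambda_i<1}(1-\lambda_i)z_iz_i'-\sum_{\lambda_i>1}(1-\lambda_i^{-1})x_ix_i'.$$
Both sums are positive semidefinite, so their inner product is nonnegative. Their squared norms are at most $M^2\sum_{\lambda_i<1}(1-\lambda_i)^2$ and $M^2\sum_{\lambda_i>1}(\lambda_i-1)^2$, respectively. $\square$

**Lemma 5** (Leverages). *Let $x_1,\dots,x_n$ be i.i.d. with $\mathbb Ex_tx_t'=I$ and $\mathbb E\|x_t\|^4=\kappa$. Let $S=n^{-1}\sum x_tx_t'$, and let $H$ be the projection onto the row space of $(x_1,\dots,x_n)$. Then $\mathbb E\|S-I\|^2\le\kappa/n$ and $\mathbb E\sum_tH_{tt}^2\le16\kappa/n$.*

*Proof.* The first bound follows from independence. Using the singular value decomposition, write $H=H_1+H_2$, where $H_1$ corresponds to the eigenvalues of $S$ that are at least $1/2$. Then $(H_1)_{tt}\le2\|x_t\|^2/n$, and $H_2$ is a projection of rank at most $4\|S-I\|^2$. Consequently
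$$\sum_tH_{tt}^2\le8n^{-2}\sum_t\|x_t\|^4+8\|S-I\|^2,$$
and we take expectations. $\square$

**Lemma 6** (Quadratic forms). *Let $(x_t,e_t)$, $t\le n$, be i.i.d., with $\mathbb E(e_t\mid x_t)=0$ and $\mathbb E(e_te_t'\mid x_t)=I_p$. Put $E=(e_1,\dots,e_n)$. Let the matrix $V$, the symmetric matrix $W$ and the numbers $c_t\in[-\theta,\theta]$ be functions of $x_1,\dots,x_n$. Then*
$$\mathbb E\|VE'\|^2=p\,\mathbb E\|V\|^2,\qquad\mathbb E\Big\|\sum_{t\ne l}W_{tl}e_te_l'\Big\|^2\le2p^2\,\mathbb E\|W\|^2,$$
$$\mathbb E\Big\|\sum_tc_t(e_te_t'-I)\Big\|^2\le n\theta^2\,\mathbb E\|e_1\|^4 .$$

*Proof.* Conditionally on the $x$'s, the $e_t$ are independent and $\mathbb E(E'E)=pI$. This gives the first formula. In the second, two summands are conditionally uncorrelated unless they involve the same unordered pair of indices. The two remaining expected inner products are $p^2$ and $p$. In the third, the summands are conditionally independent and centered, and $\mathbb E\|e_1e_1'-I\|^2\le\mathbb E\|e_1\|^4$. $\square$
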